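# A short proof that margin classes have no disambiguation of bounded VC-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourneuf, Kiladjian and Thomassé proved that the VC-dimension of every disambiguation of the Gap-Hamming matrix, or of the class of halfspaces with a fixed margin, tends to infinity with the ambient dimension. Their proof rests on Pálvölgyi's Dense Block theorem. We give a short averaging proof whose only external ingredient is the Sauer–Shelah lemma. It also yields the explicit lower bound $\Omega(\log^2N)$ in dimension $N$.

## 1. Introduction

A *partial matrix* has entries in $\{0,1,\star\}$. A *disambiguation* replaces each $\star$ by $0$ or $1$. The *VC-dimension* of a matrix is the supremum of the sizes of the finite sets of columns on which the rows realize every binary pattern.

Let $Q_N=\{-1,1\}^N$, with Hamming distance $d_H$. We consider two partial matrices.

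- For $0<\varepsilon<1/2$, the Gap-Hamming matrix $H^N_\varepsilon$ has rows and columns indexed by $Q_N$. Its $(x,y)$ entry is $0$ if $d_H(x,y)\le\varepsilon N$, is $1$ if $d_H(x,y)\ge(1-\varepsilon)N$, and is $\star$ otherwise.
- For $0<\varepsilon<\pi/2$, the margin matrix $M^d_\varepsilon$ has rows and columns indexed by the unit sphere $\mathbb S^d$. Its entry is $0$ at spherical distance at most $\varepsilon$, is $1$ at distance at least $\pi-\varepsilon$, and is $\star$ otherwise.

**Theorem 1** (Bourneuf, Kiladjian and Thomassé [3, Theorems 1 and 2]). *Fix $\varepsilon$ in the relevant range and an integer $k\ge1$.*

*(a) For all sufficiently large $N$, every disambiguation of $H_\varepsilon^N$ has VC-dimension at least $k$.*

*(b) For all sufficiently large $d$, every disambiguation of $M_\varepsilon^d$ has VC-dimension at least $k$ and contains every binary $k\times k$ matrix.*

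### Previous work

Theorem 1 answers a question of Alon, Hanneke, Holzman and Moran [1]. The weaker statement for Littlestone dimension was proved by Blondal, Hatami, Hatami, Lalov and Tretiak [2]. Frick, Hosseini and Vasileuski [6, Conjecture 39] conjecture that the VC-dimension in (a) tends to infinity with $\varepsilon N$, uniformly in $N$.

To my knowledge, the proof in [3] is the only previous proof of Theorem 1. It passes to a discrete torus, makes the disambiguation canonical by applying Pálvölgyi's Dense Block theorem [10] to a dihedral group, and then constructs a shattered set. The Dense Block theorem in turn rests on the $\mathbb Z_p$-Tucker lemma, a chromatic theorem for Kneser-shift graphs, and Kříž's argument for solvable groups. No growth rate is stated in [3].

### What is new

We deduce Theorem 1 from the following density statement. Its proof uses no Ramsey theory, topology or group theory.

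**Theorem 2.** *Let $0<\varepsilon<1/2$, and let $k,N$ be positive integers with*
$$\varepsilon^{2k+1}N\ \ge\ 4k\ln(4N).\tag{1}$$
*If $E\subseteq Q_N\times Q_N$ contains at least half of all pairs and its indicator matrix has VC-dimension less than $k$, then $E$ contains a pair at Hamming distance at most $\varepsilon N$.*

The idea is as follows. A set of small VC-dimension is close to a union of few rectangles, so the average of $\langle x,y\rangle$ over it is small. Hence we can force $x$ and $y$ to agree in one coordinate with almost no loss of density. We repeat this until at most $\varepsilon N$ coordinates remain.

Section 2 contains the complete proofs of Theorems 1 and 2. The two later sections are supplements.

- Section 3 sharpens one estimate and obtains the lower bound $\Omega_\varepsilon(\log^2N)$.
- Section 4 gives a short explicit construction for the other matrix theorem of [3], which was proved there using the girth Ramsey theorem of Reiher and Rödl [11].

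The only result we use without proof is the following.

**Sauer–Shelah lemma** [12, 13]. *A binary matrix with $m$ columns and VC-dimension less than $k$ has at most $\sum_{i<k}\binom mi\le(m+1)^{k-1}$ distinct rows.*

The individual techniques are classical. Lemma 3 is the level-1 inequality (see [9, Chapter 5]). Grouping rows by a random sample of columns goes back to Dudley [4], and the resulting approximation by rectangles is familiar from [7, 8]. Tracking density while deleting one coordinate at a time is in the spirit of Frankl and Rödl [5].

## 2. The proof

Write $\mu$ for density, that is, the uniform probability measure on $Q_n$ or on $Q_n\times Q_n$. We identify a set $E\subseteq Q_n\times Q_n$ with its indicator matrix, whose row $x$ is the set $E(x)=\{y:(x,y)\in E\}$. For nonempty $E$, put
$$\operatorname{ip}(E)=\frac1{|E|}\sum_{(x,y)\in E}\langle x,y\rangle .$$

**Lemma 3.** *Every nonempty rectangle $R=A\times B\subseteq Q_n\times Q_n$ satisfies $|\operatorname{ip}(R)|\le\ln(1/\mu(R))$.*

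*Proof.* Let $a,b\in\mathbb R^n$ be the centroids of $A$ and $B$. By Jensen's inequality and $\cosh s\le e^{s^2/2}$,
$$\mu(A)\,e^{\|a\|^2}\le 2^{-n}\sum_{x\in A}e^{\langle a,x\rangle}\le\prod_{i=1}^n\cosh a_i\le e^{\|a\|^2/2}.$$
So $\frac12\|a\|^2\le\ln(1/\mu(A))$, and likewise $\frac12\|b\|^2\le\ln(1/\mu(B))$. Finally, $|\operatorname{ip}(R)|=|\langle a,b\rangle|\le\frac12\|a\|^2+\frac12\|b\|^2$. ∎

**Lemma 4.** *If $E\subseteq Q_n\times Q_n$ has density $p>0$ and VC-dimension less than $k$, then*
$$|\operatorname{ip}(E)|\le k\ln(8n^2/p).$$

*Proof.* Sample $m=\lceil 2n^2/p\rceil$ columns uniformly and independently. Two rows that differ in more than a $p/n$ fraction of all columns agree on the sample with probability at most $(1-p/n)^m\le e^{-2n}$. There are at most $4^n<e^{2n}$ pairs of rows, so we can fix a sample on which no two such rows agree.

Partition the row indices into classes $A_1,\dots,A_t$ according to the pattern of the row on the sample. By Sauer–Shelah,
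$$t\le(m+1)^{k-1}\le(8n^2/p)^{k-1}.$$
Let $B_j$ be a smallest set among the rows $E(x)$ with $x\in A_j$. Put $R_j=A_j\times B_j$ and $r_j=\mu(R_j)$. The rectangles $R_j$ are disjoint, $\sum_jr_j\le p$, and their union differs from $E$ in a set of density at most $p/n$. We omit empty rectangles from all sums.

Since $|\langle x,y\rangle|\le n$, Lemma 3 gives
$$p\,|\operatorname{ip}(E)|\le p+\sum_jr_j|\operatorname{ip}(R_j)|\le p+\sum_jr_j\ln\frac1{r_j}.\tag{2}$$
Using $\ln s\le s$, we have
$$\sum_jr_j\ln\frac1{r_j}=\sum_jr_j\ln\frac tp+\sum_jr_j\ln\frac p{tr_j}\le p\ln\frac tp+p.\tag{3}$$
Therefore $|\operatorname{ip}(E)|\le\ln t+\ln(e^2/p)\le k\ln(8n^2/p)$. ∎

**Proof of Theorem 2.** A *slice* of $F\subseteq Q_n\times Q_n$ is obtained by choosing $i\in[n]$ and $s\in\{-1,1\}$, keeping the pairs of $F$ with $x_i=y_i=s$, and deleting coordinate $i$. A slice is a subset of $Q_{n-1}\times Q_{n-1}$. Its matrix is a submatrix of that of $F$, so its VC-dimension is no larger.

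A pair $(x,y)\in F$ is kept in exactly $(n+\langle x,y\rangle)/2$ of the $2n$ slices. So the average density of a slice is
$$\frac1{2n\cdot4^{n-1}}\sum_{(x,y)\in F}\frac{n+\langle x,y\rangle}2=\mu(F)\Bigl(1+\frac{\operatorname{ip}(F)}n\Bigr).\tag{4}$$

Put $E_N=E$. As long as $n>\varepsilon N$, let $E_{n-1}$ be a densest slice of $E_n$. The process stops at $n=\lfloor\varepsilon N\rfloor$, which is at least $1$ by (1). We show by downward induction that every $E_n$ is nonempty and satisfies
$$L_n:=\ln\frac{8N^2}{\mu(E_n)}\le2\ln(4N)\Bigl(\frac Nn\Bigr)^{2k}.\tag{5}$$

This holds for $n=N$ because $\mu(E)\ge1/2$. Suppose it holds for some $n>\varepsilon N$. Then (1) and (5) give $kL_n/n\le1/2$, and Lemma 4 gives $|\operatorname{ip}(E_n)|\le kL_n$. By (4) and the inequality $1-u\ge e^{-2u}$ for $0\le u\le1/2$,
$$\mu(E_{n-1})\ge\mu(E_n)\Bigl(1-\frac{kL_n}n\Bigr)\ge\mu(E_n)\,e^{-2kL_n/n}>0.$$
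Hence
$$L_{n-1}\le\Bigl(1+\frac{2k}n\Bigr)L_n\le\Bigl(\frac n{n-1}\Bigr)^{2k}L_n,$$
which completes the induction.

In particular, $E_{\lfloor\varepsilon N\rfloor}$ is nonempty. Each of its elements comes from a pair of $E$ that agrees on all deleted coordinates. Such a pair has distance at most $\varepsilon N$. ∎

**Proof of Theorem 1.** (a) Let $c$ be a disambiguation of $H_\varepsilon^N$, and consider the sets
$$\{(x,y):c(x,y)=1\}\qquad\text{and}\qquad\{(x,y):c(x,-y)=0\}.$$
Both have the same VC-dimension as $c$, and neither contains a pair at distance at most $\varepsilon N$. Their densities sum to $1$, so one has density at least $1/2$. By Theorem 2, $c$ has VC-dimension at least $k$ whenever (1) holds. This is the case for all sufficiently large $N$.

(b) Put $N=d+1$ and $\eta=(1-\cos\varepsilon)/2\in(0,1/2)$. For $x,y\in Q_N$, the points $x/\sqrt N$ and $y/\sqrt N$ of $\mathbb S^d$ have spherical distance $\arccos(1-2d_H(x,y)/N)$. So $H^N_\eta$ is a submatrix of $M_\varepsilon^d$. By (a), every disambiguation of $M_\varepsilon^d$ has VC-dimension at least $2k$ once $d$ is large. It then contains $[\,F\mid I_k\,]$, and hence $F$, for every binary $k\times k$ matrix $F$. ∎

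## 3. A quantitative bound

Condition (1) already gives VC-dimension $\Omega_\varepsilon(\log N)$. Weighting the two sides of each rectangle differently squares this bound.

**Theorem 5.** *If $\varepsilon^{4\sqrt k+1}N\ge8\sqrt k\,\ln(4N)$, then every disambiguation of $H_\varepsilon^N$ has VC-dimension at least $k$.*

*Proof.* We improve the factor $k$ in Lemma 4 to $2\sqrt k$. Keep the notation of its proof, and put $L=\ln(8n^2/p)$, $\alpha_j=\mu(A_j)$ and $\beta_j=\mu(B_j)$.

Using $|\langle a,b\rangle|\le\frac1{2\sqrt k}\|a\|^2+\frac{\sqrt k}2\|b\|^2$ in the last step of Lemma 3 gives
$$|\operatorname{ip}(R_j)|\le\frac1{\sqrt k}\ln\frac1{\alpha_j}+\sqrt k\,\ln\frac1{\beta_j}.$$
Since $\alpha_j\ge r_j$, inequality (3) gives $\sum_jr_j\ln(1/\alpha_j)\le pkL$. Since $r_j=\alpha_j\beta_j$ and $\sum_j\alpha_j\le1$,
$$\sum_jr_j\ln\frac1{\beta_j}=\sum_jr_j\ln\frac1p+\sum_j\alpha_j\beta_j\ln\frac p{\beta_j}\le p\ln\frac1p+p\le p(L-1).$$
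The first inequality in (2) now yields
$$|\operatorname{ip}(E)|\le1+\sqrt k\,L+\sqrt k\,(L-1)\le2\sqrt k\,L.$$

The proof of Theorem 2 uses the VC-dimension only through Lemma 4. It therefore works with $2\sqrt k$ in place of $k$ in (1) and (5), and the deduction of Theorem 1(a) is unchanged. ∎

For fixed $\varepsilon$, every disambiguation of $H_\varepsilon^N$ thus has VC-dimension at least
$$\Bigl(\frac1{16}-o(1)\Bigr)\Bigl(\frac{\ln N}{\ln(1/\varepsilon)}\Bigr)^2,$$
and every disambiguation of $M_\varepsilon^d$ has VC-dimension $\Omega_\varepsilon(\log^2d)$.

The VC-dimension also tends to infinity whenever $\varepsilon=N^{-o(1)}$. This confirms the prediction of [6, Conjecture 39] for thresholds $\varepsilon N=N^{1-o(1)}$, whereas [3] treats thresholds linear in $N$. It does not prove the full conjecture.

## 4. The second matrix theorem, without girth Ramsey

This section is independent of Sections 2 and 3.

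**Theorem 6** ([3, Theorem 3]). *For every $k$ there is a finite partial matrix $M$ whose fully specified $2\times2$ submatrices are all constant, and all of whose disambiguations have VC-dimension at least $k$.*

As in [3], we combine copies of the set-membership matrix in which either the zeros or the ones are erased. Here an explicit tensor construction and averaging replace the girth Ramsey theorem. We finish by counting rows, as in [1]. We do not reprove the variant for partial graphs [3, Theorem 5].

*Proof.* Choose $n$ with $2^{n/4}>(n+1)^{k-1}$, and let $V$ be the disjoint union of $2^{[n]}$ and $[n]$. Let $U\subseteq\mathbb F_3^V$ consist of the vectors $e_S+e_i$ with $S\subseteq[n]$ and $i\in[n]$. Such a vector has *type* $1$ if $i\in S$, and type $0$ otherwise. Any three distinct vectors of $U$ are linearly independent, because three edges of a bipartite graph form a forest.

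Index the rows and columns of $M$ by the space $Z=\mathbb F_3^{V\times V}$ of square matrices, and set
$$M[x,y]=\begin{cases}b&\text{if }x+y=uv^{\mathsf T}\text{ with }u,v\in U\text{ both of type }b,\\ \star&\text{otherwise.}\end{cases}$$
This is well defined, since the support of $uv^{\mathsf T}$ determines $u$ and $v$.

*Specified submatrices.* Suppose rows $x\ne x'$ and columns $y\ne y'$ give four specified entries. Put
$$t_1=x+y,\quad t_2=x'+y',\quad t_3=x+y',\quad t_4=x'+y,$$
and write $t_j=u_jv_j^{\mathsf T}$. Then $t_1+t_2=t_3+t_4$ and $t_1\notin\{t_3,t_4\}$.

Suppose that $u_1\ne u_2$ and $v_1\ne v_2$. Then the common sum has rank two, and its column space is spanned both by $u_1,u_2$ and by $u_3,u_4$. Independence of triples forces $\{u_3,u_4\}=\{u_1,u_2\}$. Comparing the coefficients of $u_1$ gives $t_1\in\{t_3,t_4\}$, a contradiction.

By symmetry we may therefore assume $u_1=u_2$. The matrices $t_3,t_4$ have entries in $\{0,1\}$, so there is no cancellation in their sum over $\mathbb F_3$. Hence the supports of $u_3$ and $u_4$ lie in that of $u_1$, and so $u_3=u_4=u_1$. All four entries equal the type of $u_1$.

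*Disambiguations.* Let $c$ be a disambiguation of $M$. Choose $z\in Z$, $u\in U$ of type $1$, and $v\in U$ of type $0$, uniformly and independently. The bit $c(z,uv^{\mathsf T}-z)$ takes some value $b$ with probability at least $1/2$.

If $b=1$, write $u=e_S+e_i$. Replacing $z$ by $z+e_Sv^{\mathsf T}$ preserves the joint distribution. So we can fix $z$ and $v$ such that the $2^n\times n$ submatrix
$$P[S,i]=c\bigl(z+e_Sv^{\mathsf T},\,-z+e_iv^{\mathsf T}\bigr)$$
equals $1$ on at least half of the positions with $i\in S$. By the definition of $M$, it equals $0$ whenever $i\notin S$.

If $b=0$, we similarly fix $z$ and $u$ such that
$$P[S,i]=c\bigl(z+ue_S^{\mathsf T},\,-z+ue_i^{\mathsf T}\bigr)$$
equals $0$ on at least half of the positions with $i\notin S$. It equals $1$ whenever $i\in S$.

In both cases, the sets $T_S=\{i:P[S,i]=b\}$ have average size at least $n/4$. Moreover, either $T_S\subseteq S$ for all $S$, or $T_S\subseteq[n]\setminus S$ for all $S$. So a given set $T$ equals $T_S$ for at most $2^{n-|T|}$ choices of $S$. The number of distinct rows of $P$ is therefore at least
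$$\sum_{S\subseteq[n]}2^{|T_S|-n}\ge2^{n/4}>(n+1)^{k-1},$$
where the first inequality is Jensen's. By Sauer–Shelah, $P$, and hence $c$, has VC-dimension at least $k$. ∎
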